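# Nonlocal Linearization and Entire Solutions of the Generalized Fisher Type Nonlinear Diffusion Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fisher equation with a square-gradient term of strength $m$ is known to be linearizable for $m=2$. We linearize its entire solutions with values in $[0,1)$ for every $m\ge1$ and in every dimension $N$. For $m\ne2$ they correspond bijectively to pairs of solutions of two linear heat equations, whose spectra are separated by a gap of width $\sqrt{|m-2|}$. One integral condition must be imposed, and it is a restriction exactly when $m<2$ and $(N-2)\sqrt{2-m}\ge1$. We deduce a superposition principle, an infinite dimensional group of nonlocal symmetries and a classification of the travelling wave patterns.

## 1 Introduction

Reaction-diffusion equations describe how a population or a chemical species invades an unstable state. Their fronts can bend, merge and collide, and one would like to know all the patterns that a given model can sustain. For the Fisher equation $u_t=u_{xx}+u(1-u)$, the selection of the front speed was analysed by Aronson and Weinberger [1], and an explicit front was found by Ablowitz and Zeppetella [2].

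Models of bacterial colony growth [3] lead to the generalized Fisher type equation
$$
u_t=\Delta u+\frac{m}{1-u}|\nabla u|^2+u(1-u),\qquad x\in\mathbb R^N. \tag{1}
$$
For $m=2$ the function $u/(1-u)$ satisfies a linear heat equation [4], and Brazhnik and Tyson [5] constructed plane waves, V-waves and other patterns in this case. Bindu and Lakshmanan [6] (see also [7]) showed for $N=1,2$ that both the Painlevé test and Lie's method single out $m=2$. At that value the algebra of point symmetries is infinite dimensional. At all other values only translations and rotations remain, and only special solutions were obtained.

Point transformations need not reveal all the linear structure of an equation. Call $u$ an *entire solution* if it is a classical solution on $\mathbb R^N\times\mathbb R$ with $0\le u<1$. For Fisher–KPP equations, Hamel and Nadirashvili [8] built entire solutions from measures and conjectured that these are dense among all entire solutions. Guo, Wang and Zhou [9] recently proved this for concave $C^2$ reaction terms on a bounded interval, and introduced a nonlinear superposition of such solutions. After a change of variable, their work covers (1) for $0\le m<1$.

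For $m\ge1$ the same change of variable produces unbounded solutions, and for $m>2$ the reaction term becomes convex. One-dimensional unbounded travelling waves have been studied by Ito and Ninomiya and by Ichida (see [10]). To our knowledge, however, the entire solutions have not been classified for any $m\ge1$ other than $m=2$, even when $N=1$.

Here we classify them for all $m\ge1$ and all $N$. Two measures are needed, one for each of the states $u=0$ and $u=1$. Their interaction gives rise to a sharp integral condition and a critical dimension.

Three ideas are borrowed from earlier work:

- replacing the reaction by a moving absorbing boundary, as in [11];
- weighted initial traces which may charge the boundary of a domain, as in [12];
- composing a solution of a linear equation with a wave profile, as in [13] and [9].

Section 2 introduces the two linear limits of (1) and states the result. In Section 3 we extract the two measures from a solution. In Section 4 we show that they determine the solution and can be prescribed. Section 5 treats symmetries and patterns, and Section 6 concludes.

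## 2 The generalized Fisher equation and its linear limits

### 2.1 Semilinear form

Let $m\ge1$. The substitution $w=\int_0^u(1-v)^{-m}dv$ maps $[0,1)$ onto $[0,\infty)$ and turns (1) into
$$
w_t=\Delta w+f(w),\qquad f(w)=(m-1)w+1-(1-u)^{2-m},\qquad f'(w)=1+(m-2)u. \tag{2}
$$
The growth rate is thus $1$ for small $w$ and $m-1$ for large $w$. From now on $m\neq2$, and we put
$$
\begin{gathered}
a=\max(1,m-1),\quad b=\min(1,m-1),\quad \epsilon=\operatorname{sgn}(m-2),\\
\rho=\sqrt a,\quad\gamma=\sqrt{a-b},\quad \kappa=\rho-\epsilon\gamma,\quad p=\rho/\kappa,\quad D(k)=\epsilon(|k|^2-a).
\end{gathered} \tag{3}
$$
Note that $b+\kappa^2=2\rho\kappa$. The function $g(w)=f(w)/w$ is positive and strictly monotone. Both $G=f'$ and $G=g$ satisfy
$$
b\le G\le a,\qquad |G-1|\le\gamma^2w,\qquad |G-(m-1)|\le Cw^{-1/a}. \tag{4}
$$
For $m<2$ we also have $0\le f(w)-bw\le1$.

The wave vectors will lie in $K=\{D\ge0\}$ and $F=\{k:\operatorname{dist}(k,K)\ge\gamma\}$. Explicitly,
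$$
\begin{array}{lll}
1\le m<2: & K=\{|k|\le1\}, & F=\{|k|\ge1+\sqrt{2-m}\},\\
m>2: & K=\{|k|\ge\sqrt{m-1}\}, & F=\{|k|\le\sqrt{m-1}-\sqrt{m-2}\}.
\end{array}
$$

### 2.2 Linear heat equations

Let $\mathcal M(A)$ be the set of nonnegative Borel measures $\nu$ on $A$ with $\int e^{T|k|^2}d\nu<\infty$ for all $T$. By Widder's representation [14, 15], the nonnegative solutions of $H_t=\Delta H+\beta H$ on $\mathbb R^N\times\mathbb R$ are exactly
$$
H^\beta_\nu(x,t)=\int e^{k\cdot x+(\beta+|k|^2)t}\,d\nu(k),\qquad \nu\in\mathcal M(\mathbb R^N), \tag{5}
$$
and $\nu$ is unique. This describes all entire solutions when $m=2$.

A nonnegative solution of a heat equation with bounded potential is given by the fundamental solution acting on its earlier values, and it obeys Harnack's inequality [16]. With $P_T=e^{T\Delta}$, this gives for (2)
$$
e^{bT}P_Tw(\cdot,t)\le w(\cdot,t+T)\le e^{aT}P_Tw(\cdot,t), \tag{6}
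$$
$$
w(x,t)\le C_V^{\,T}\,w(x',t+T)\qquad(T\ge1,\ |x-x'|\le VT). \tag{7}
$$
By (6), an entire solution is either zero or everywhere positive. It is also $O(e^{\delta|x|^2})$ for every $\delta>0$, locally uniformly in $t$. This justifies the comparisons and integrations by parts below.

### 2.3 Appell transformation

We use $s=-t>0$ and $\tau=1/(4s)$ interchangeably, and define
$$
\hat v(k,\tau)=(s/\pi)^{N/2}e^{s(a-|k|^2)}\,v(2sk,-s). \tag{8}
$$
The remote past becomes the initial time $\tau=0$. For $T\ge0$ let
$$
\Theta_T=(1+4T\tau)^{-N/2}\exp\frac{T|k|^2}{1+4T\tau},
$$
which solves $\partial_\tau\Theta_T+\Delta\Theta_T=0$. Direct calculation gives
$$
\hat v_\tau-\Delta\hat v=4s^2(v_t-\Delta v-av)^\wedge,\qquad \int\hat v\,\Theta_T\,dk=e^{as}\,P_{s+T}v(\cdot,-s)(0). \tag{9}
$$

Throughout we write $x=2sk$, $\theta=x/|x|$, $z=|x|-2\rho s$ and $\ell=s^{-4/5}$. Estimates are meant for small $\tau$. Positive constants $C,c$ may change from line to line. The letter $\omega$ stands for any nonnegative function of $\tau$ that is $O(\tau^j)$ for all $j$.

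### 2.4 The classification

**Theorem.** *Let $N\ge1$, $m\ge1$ and $m\ne2$.*

*(a) For every entire solution of (1) the weak limits*
$$
\mu=\lim_{\tau\to0}(D-\ell)_+\hat w\,dk,\qquad \sigma=\lim_{\tau\to0}e^{-\gamma^2s}\hat w\,dk \tag{10}
$$
*exist, with $\mu\in\mathcal M(K)$ and $\sigma\in\mathcal M(F)$.*

*(b) The map $u\mapsto(\mu,\sigma)$ is a bijection onto the set of pairs in $\mathcal M(K)\times\mathcal M(F)$ for which*
$$
\mathcal W(\sigma)=\int_1^\infty s^{N/2-2}\int_{S^{N-1}}H^b_\sigma(2\rho s\theta,-s)^p\,d\theta\,ds<\infty. \tag{11}
$$
*Moreover, $u_1\le u_2$ if and only if $\mu_1\le\mu_2$ and $\sigma_1\le\sigma_2$.*

*(c) If $m>2$, every $\sigma\in\mathcal M(F)$ satisfies (11). If $m<2$, the same is true if and only if $(N-2)\sqrt{2-m}<1$.*

*(d) The map $u\mapsto(H^a_\mu,H^b_\sigma)$ commutes with translations in space and time and with orthogonal transformations.*

In particular, (11) can be omitted whenever $m>1$ and $N\le3$.

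## 3 Asymptotic structure analysis

In this section we prove parts (a) and (c) and the necessity of (11). The main point is that $\hat w$ nearly solves the heat equation in $K$, outside a boundary layer much thinner than the diffusion length $\sqrt\tau$.

### 3.1 Two weights

Let $l(\tau)$ satisfy $l(0)=0$ and $|l'|\le20\tau^{-1/5}$. On the set where $r=D-l\ge0$, define
$$
\Psi^\pm=r\pm50q,\qquad q(r,\tau)=\tau^{4/5}\big(1-e^{-r/\sqrt\tau}\big)-10\tau^{3/10}r .
$$
Then
$$
\Psi^\pm=r\big(1+O(\tau^{3/10})\big),\quad \partial_r\Psi^\pm=1+O(\tau^{3/10}),\quad \pm(\partial_\tau+\Delta)\Psi^\pm\le-\tau^{-1/5}. \tag{12}
$$
The first two relations are immediate. For the third, write
$$
(\partial_\tau+\Delta)\Psi^\pm=\pm50(q_\tau+4|k|^2q_{rr})+(\Delta D-l')\,\partial_r\Psi^\pm .
$$
Here $q_\tau\le-2\tau^{-1/5}r/\sqrt\tau$ and $q_{rr}=-\tau^{-1/5}e^{-r/\sqrt\tau}$. Also $4|k|^2\ge3$ when $r\le\sqrt\tau$. So the first bracket is at most $-\tau^{-1/5}$, while the last term has modulus at most $49\tau^{-1/5}$. The same calculation applies with $-D$ in place of $D$.

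### 3.2 Position of the front

Every entire solution satisfies
$$
w(x,-s)\le\begin{cases}\exp(Cs^{1/10}+cz),&z\le0,\\ \exp(Cs^{1/10}+Cz),&0\le z\le\sqrt s.\end{cases} \tag{13}
$$
To prove this we may assume $w>0$.

*Growth.* Given $A\ge1$, let $2c=\min_{[0,A]}g$. Let $\varphi$ be the principal Dirichlet eigenfunction, with maximum $1$, of a ball centred at $x$ whose eigenvalue is at most $c$. For any $\delta>0$ the function $\min(A,\delta e^{ct})\varphi$ is a subsolution of (2). Together with (7) this gives
$$
w(x,t+T)\ge A\quad\text{for all } T\ge C_A\big(1+\log_+(1/w(x,t))\big). \tag{14}
$$
Taking $A>w(0,0)$ shows that $w(0,t)\to0$ as $t\to-\infty$.

*Spreading.* Form $\Psi^-$ with $-D$ and $l=(4\tau)^{9/10}$, extend it by zero, and set
$$
\underline w(y,T)=\Gamma\,\Psi^-\Big(\frac y{2T},\frac1{4T}\Big),\qquad \Gamma=T^{-N/2}e^{aT-|y|^2/4T}.
$$
Where $r>0$, (12) gives
$$
(\partial_T-\Delta-a)\underline w=-\frac{\Gamma}{4T^2}(\partial_\tau+\Delta)\Psi^-\le-\frac{\Gamma}{4T^2}.
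$$
If $m<2$, then $\Gamma\le e^{-T^{1/10}-Tr}$ on this set, so $a\underline w-f(\underline w)\le\underline w^2\le C\Gamma e^{-T^{1/10}}$. If $m>2$, then $\Gamma\ge T^{-N/2}e^{T^{1/10}}$ and $a\underline w-f(\underline w)\le C\Gamma^{1-1/a}$. In both cases $\underline w$ is a subsolution of (2) for $T\ge T_0$, with $T_0$ large.

Suppose $w(x,t)\ge1$. By (14) and (7), $w$ exceeds any prescribed constant on the unit ball about $x$ after a bounded time. Since $\underline w(y,T_0)\le Ce^{-|y|^2/5T_0}$, (6) shows that $w(x+\cdot)$ dominates $\underline w(\cdot,T_0)$ after a further time $2T_0$.

For large $|y|$, choose $T$ with $-D(y/2T)=2T^{-9/10}$. Then $T=|y|/2\rho+O(|y|^{1/10})$ and $\underline w(y,T)\ge e^{-3T^{1/10}}$. Applying (14) once more, and using (7) for bounded $y$, we obtain
$$
w(x,t)\ge1\ \Longrightarrow\ w(x+y,t+T)\ge1\quad\text{for all }T\ge\frac{|y|}{2\rho}+C(1+|y|)^{1/10}. \tag{15}
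$$

*Conclusion.* Start from $(x,-s)$ with $z\le0$, and apply (14) followed by (15) with $y=-x$. Since $w(0,t)<1$ for very negative $t$, we get
$$
C\log_+(1/w(x,-s))\ge |z|/2\rho-Cs^{1/10}.
$$
This proves (13), and also $w<1$, for $z\le-C's^{1/10}$. For the remaining $z$, use (7) with $T=z+2C's^{1/10}$ and $x'=x-4\rho T\theta$. The point $(x',-s+T)$ lies in the region already treated, so (13) follows.

Two consequences will be used:
$$
\hat w\le\exp(Cs^{1/10}+Cs|D|)\qquad(|D|\le5\ell), \tag{16}
$$
$$
0\le\Delta\hat w-\hat w_\tau=4s^2(a-g(w))\hat w\le\omega\,(\hat w+e^{-\sqrt s\,D})\qquad(D\ge\ell/2). \tag{17}
$$
For $m<2$, (17) holds because (13) gives $w\le\omega$ in this region. For $m>2$ it follows from (4) alone, which gives $(a-g)\hat w\le s^Ce^{-sD/a}(\hat w+1)$.

### 3.3 The measure $\mu$

For $1/2\le j\le5$ put
$$
M_j=\int(D-j\ell)_+\hat w\,dk,\qquad J_j=\tau^{-1/5}\int_{D>j\ell}\hat w\,dk+\int_{D=j\ell}\hat w\,dS .
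$$
Test (17) with $\Psi^-$ for $l=j\ell$. By Green's formula and (12), the derivative of $\int_{D>j\ell}\hat w\Psi^-$ is at least $J_j-\omega(1+M_j)$. Hence, for small $\tau_1<\tau_2$ and uniformly in $j$,
$$
M_j(\tau_1)+\int_{\tau_1}^{\tau_2}J_j\,d\tau\le M_j(\tau_2)+C\tau_2^{3/10}\big(1+M_j(\tau_2)\big). \tag{18}
$$
So $M_j$ is bounded and $J_j$ is integrable near $\tau=0$. For $\varphi\in C_c^\infty(\mathbb R^N)$, Green's formula also gives
$$
\Big|\frac d{d\tau}\int(D-\ell)_+\varphi\,\hat w\,dk\Big|\le C_\varphi J_1+\omega(1+M_1). \tag{19}
$$
Thus the first limit in (10) exists against compactly supported functions.

When $m>2$ we must also control large $k$. Let $\chi$ be a smooth cutoff, equal to $0$ for $|k|^2\le a+1$ and to $1$ for $|k|^2\ge a+2$. By (17) and the bound on $M_1$, the function $X=\int\hat w\chi\Theta_T\,dk$ satisfies $X'\ge-C_T(1+X)$. It is therefore bounded as $\tau\to0$. This gives weak convergence and $\mu\in\mathcal M(K)$.

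Finally, integrate (18) over $1\le j\le5$, and use it also for $j=1/2$. We obtain
$$
\int_0\frac1\ell\int_{\ell\le D\le5\ell}\hat w\,dk\,d\tau<\infty,\qquad \int_0\Big(\ell\int_{D>\ell/2}\hat w\,dk\Big)\frac{d\tau}\tau<\infty. \tag{20}
$$
The quantity in parentheses therefore tends to zero along some sequence $\tau\to0$. We call such a sequence *good*. By (20), any two solutions have a common good sequence.

### 3.4 The measure $\sigma$

By (6), the functions $e^{bT}P_Tw(\cdot,t-T)$ decrease as $T\to\infty$. Their limit $H\le w$ solves $H_t=\Delta H+bH$, so $H=H^b_\sigma$ for some $\sigma\in\mathcal M(\mathbb R^N)$. By (9) with $T=0$, and by (5),
$$
e^{-\gamma^2s}\int(\hat w-\hat H)\,dk\to0,\qquad e^{-\gamma^2s}\hat H=(s/\pi)^{N/2}\int e^{-s|k-\xi|^2}d\sigma(\xi). \tag{21}
$$
This proves the second limit in (10).

Since $M_1$ is bounded, $\sigma$ has no mass in $\{D>0\}$. By (16), $\hat H\le e^{Cs^{1/10}}$ on the sphere $D=0$, so $\sigma$ has no mass at distance less than $\gamma$ from that sphere. Hence $\sigma\in\mathcal M(F)$, and part (a) is proved.

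### 3.5 The integral condition

Let $0\ne\sigma\in\mathcal M(F)$ and $H=H^b_\sigma$. Then
$$
H(x,-s)=e^{\kappa z}\int e^{-Y}d\sigma(\xi),\quad Y=|x|(|\xi|-\xi\cdot\theta)+(|\xi|-\kappa)\big(s(|\xi|+\kappa-2\rho)-z\big). \tag{22}
$$
At $z=0$ the exponent $Y$ equals
$$
Y_0=2\rho s(|\xi|-\xi\cdot\theta)+s\big((|\xi|-\rho)^2-\gamma^2\big).
$$
On $F$ we have $\big||\xi|+\kappa-2\rho\big|\ge2\gamma$. So for $|z|\le\gamma s/2$ both terms of $Y$ are nonnegative, and $\frac34Y_0\le Y\le\frac54Y_0$. Put
$$
I(\theta,s)=\int e^{-Y_0}d\sigma,\qquad S(s)=\int_{S^{N-1}}I^p\,d\theta .
$$
Both are nonincreasing in $s$, and $\mathcal W=\int_1^\infty s^{N/2-2}S\,ds$.

The formula for $Y_0$ gives $I\le C$ and $\int I\,d\theta\le Cs^{-(N-1)/2}$. If $m>2$, then $p>1$, so $S\le Cs^{-(N-1)/2}$ and $\mathcal W<\infty$.

If $m<2$, then $p=1/(1+\gamma)<1$, and Jensen's inequality gives $S\le Cs^{-p(N-1)/2}$. The uniform measure on $|\xi|=\kappa$ attains this order. The resulting integral converges exactly when $N-2<p(N-1)$, that is, when $(N-2)\gamma<1$. This proves part (c).

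*Necessity of (11).* Only $m<2$ remains, so $\rho=1$. Let $w\ge H$ be an entire solution. The pairs $(\theta,s)$ with $I(\theta,2s)<s^{-N/p}$ make a finite contribution to $\iint s^{N/2-2}I(\theta,2s)^p\,d\theta\,ds$. Fix any other pair with $s$ large, and take $x$ in the direction $\theta$ with $D(x/2s)=\ell$. Then $z\sim-s^{1/5}$, and $H_0=H(x,-s)$ satisfies
$$
e^{\kappa z}I(\theta,2s)\le H_0<1,\qquad |\log H_0|\le Cs^{1/5}.
$$

Let $\langle\cdot\rangle$ be the mean with respect to the probability measure proportional to $e^{-Y}\sigma$. Then $\langle Y\rangle\le\log\langle e^Y\rangle\le C\log s$. By (22),
$$
\langle|\xi|^2\rangle=\kappa^2+O(s^{-1}\log s),\qquad |\langle\xi\rangle|=\kappa+O(s^{-1}\log s).
$$
With $V=2+s^{-1/2}$ we therefore have $b+\langle|\xi|^2\rangle\le V|\langle\xi\rangle|$. For $t'\le-s$, Jensen's inequality gives $\log H(x',t')\ge|\langle\xi\rangle|\zeta$, where
$$
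\zeta=\frac{\log H_0+\langle\xi\rangle\cdot(x'-x)}{|\langle\xi\rangle|}+V(t'+s).
$$
In particular $w\ge1$ where $\zeta=0$.

Let $\alpha=1+O(s^{-1/4})$ be the larger root of $\alpha^2-V\alpha+1=0$, and put $\underline w=\frac14(e^{\alpha\zeta}+e^{2\alpha\zeta})$. For $\zeta\le0$,
$$
(\partial_t-\Delta-1)\underline w=\tfrac14(1-2\alpha^2)e^{2\alpha\zeta}\le-\underline w^2 ,
$$
so $\underline w$ is a subsolution of (2). On $\{\zeta\le0,\ t'\le-s\}$ the function $X=e^{-\zeta}(\underline w-w)_+$ is bounded, vanishes for $\zeta=0$, and satisfies
$$
X_t-\Delta X-2\nabla\zeta\cdot\nabla X+(V-2)X\le0 .
$$
Since $V>2$, the maximum principle applied from arbitrarily early times gives $X=0$. Hence
$$
w(x,-s)\ge\tfrac14H_0^{\alpha/|\langle\xi\rangle|}\ge cH_0^p ,
$$
because $s^{-1/4}\log H_0$ is bounded. By (8), this means $\hat w\ge cs^{N/2}I(\theta,2s)^p$ at the chosen point of $\{D=\ell\}$. As $J_1$ is integrable and $|d\tau|=ds/4s^2$, condition (11) follows.

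## 4 Linearization of the $(N+1)$ dimensional equation

We now show that the two measures determine the solution, and that every pair allowed by part (b) occurs.

### 4.1 A barrier outside $K$

Let $w_1\ge0$ solve (2). Let $w_2\ge0$ satisfy $4s^2(\partial_tw_2-\Delta w_2-f(w_2))^\wedge\ge-E$ with $E\ge0$. Since $f'\le a$, the function $Z=(\hat w_1-\hat w_2)_+$ satisfies, in the weak sense,
$$
Z_\tau-\Delta Z\le E. \tag{23}
$$
For constants $L,L'\ge1$ put
$$
\lambda=\gamma/2\rho,\qquad \Omega=\{D<-Ls^{-9/10}\},\qquad B=\exp(\lambda sD+L's^{1/10}).
$$
Assume that in $\Omega$
$$
E\le s^Ce^{\lambda sD},\qquad\text{and}\quad w_1\le\omega\ \text{ if }m>2. \tag{24}
$$
Where $w_1>w_2$, the quantity $f(w_1)-f(w_2)-b(w_1-w_2)$ is at most $1$ if $m<2$, and at most $\gamma^2w_1(w_1-w_2)$ if $m>2$. Thus the operator $\mathcal L=\partial_\tau-\Delta+4\gamma^2s^2-1$ satisfies $\mathcal LZ\le s^Ce^{\lambda sD}$ in $\Omega$. On the other hand, since $|k|^2\le a+|D|$,
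$$
\mathcal LB=\big[4s^2(\gamma^2+\lambda|D|-\lambda^2|k|^2)+O(s^{11/10})\big]B\ge\gamma^2s^2B .
$$
So $\mathcal L(Z-B)\le0$. If $Z\le B$ on the lateral boundary of $\Omega$, it follows that
$$
e^{-\gamma^2s-\tau}\int_\Omega(Z-B)_+\,dk\quad\text{is nonincreasing in }\tau. \tag{25}
$$

### 4.2 Comparison and uniqueness

By (10), ordered solutions have ordered measures. Conversely, let two entire solutions satisfy $\mu_1\le\mu_2$ and $\sigma_1\le\sigma_2$. Then $E=0$, and we show in four steps that $Z=0$.

*Outside $K$.* By (13) we can choose $L$ so that (24) holds. By (16) we can then choose $L'$ so that $Z\le B$ on $\partial\Omega$. Since $w_2\ge H^b_{\sigma_2}\ge H^b_{\sigma_1}$, (21) shows that the quantity in (25) tends to zero as $\tau\to0$. Hence $Z\le B$ in $\Omega$, and in particular
$$
Z\le\omega\,e^{D}\qquad(D\le-\ell). \tag{26}
$$

*The boundary layer.* Take a nonnegative $\eta\in C_c^\infty(-5,5)$ that is positive on $[-4,4]$ and equals $2-r^2$ for $|r|\le1$. Put $X=\ell\int Z\,\eta(D/\ell)\,dk$. The function $(\partial_\tau+\Delta)\eta(D/\ell)$ is at most $-6\ell^{-2}$ for $|D|\le\ell$, and is $O(\ell^{-2})$ elsewhere. Since $\ell'/\ell=o(\ell^{-2})$, (23) gives
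$$
X'\le-\ell^{-2}X+\frac C\ell\int_{\ell\le|D|\le5\ell}Z\,dk .
$$
The last term is integrable at $\tau=0$, by (20) and (26). Integrating from $\tau/2$ to $\tau$ and using (16), we find $X(\tau)\le e^{Cs^{1/5}-cs^{3/5}}+o(1)$. Thus
$$
\ell\int_{|D|\le3\ell}Z\,dk\to0. \tag{27}
$$

*Inside $K$.* Fix a small $\tau_1$ and $\varphi\in C_c^\infty(\{D>3\ell(\tau_1)\})$ with $0\le\varphi\le D$. Let $\psi$ be the bounded solution of $\psi_\tau+\Delta\psi=0$ in $K\times[0,\tau_1]$ with $\psi=0$ on $\partial K$ and $\psi(\cdot,\tau_1)=\varphi$. Comparison with $2\Psi^+$ for $l=0$ gives $0\le\psi\le4D$. By boundary regularity, $\psi/D$ is continuous on $K\times[0,\tau_1/2]$.

In $\{0<D<3\ell(\tau_1)\}$ the solution $\psi$ continues by zero past $\tau_1$. Interior estimates at scale $\ell$ therefore give $|\nabla\psi|\le C$ on $\{\ell\le D\le2\ell\}$, with $C$ independent of $\varphi$ and $\tau_1$.

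Let $\eta_1$ be a smooth function increasing from $0$ to $1$ on $[1,2]$. Then $(\partial_\tau+\Delta)[\psi\,\eta_1(D/\ell)]$ is $O(1/\ell)$ and is supported in $\{\ell\le D\le2\ell\}$. Test (17) for both solutions with $\psi\,\eta_1(D/\ell)$, and let the lower time tend to zero along a good sequence. This gives
$$
\int(\hat w_1-\hat w_2)(\cdot,\tau_1)\,\varphi\,dk\le\int\frac{\psi(\cdot,0)}D\,d(\mu_1-\mu_2)+C\int_0^{\tau_1}\Big(\omega+\frac1\ell\int_{\ell\le D\le2\ell}(\hat w_1+\hat w_2)\,dk\Big)d\tau .
$$
The first term on the right is nonpositive. The second does not depend on $\varphi$, and tends to zero with $\tau_1$ by (20). Taking the supremum over $\varphi$, we obtain
$$
\int_{D>3\ell}DZ\,dk\to0. \tag{28}
$$

*Removing the weight.* Take $\Psi^+$ with $l=-2\ell$. By (27) and (28), $\int_{D>-2\ell}Z\Psi^+\,dk\to0$. By (12), (23) and (26), the derivative of this integral is at most $C\int_{D=-2\ell}Z\,dS\le\omega$. So the integral itself is at most $\omega$.

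Now $\Psi^+\ge\ell/2$ for $D\ge-\ell$, and (26) covers the rest of space. Hence $\int_{\mathbb R^N}Z\,dk\to0$ as $\tau\to0$. By (23) this integral is nonincreasing in $\tau$, so it vanishes. Thus $w_1\le w_2$ for $t<0$, and then for all $t$ by the ordinary comparison principle. In particular, the map in part (b) is injective.

### 4.3 A planar wave and an approximate solution

There is an increasing function $\Phi$ on $[0,\infty)$, with $\Phi(0)=0$, such that for $h>0$ and every $\delta>0$
$$
\kappa^2h^2\Phi''=bh\Phi'-f(\Phi),\qquad \epsilon\Phi''\ge0,\qquad h\le\Phi(h)\le(1+\delta)h+C_\delta h^p, \tag{29}
$$
$$
h^2|\Phi''|\le C\min\big(h^p,h^{p(1-\gamma/2)}\big)\quad\text{if }m<2. \tag{30}
$$

To construct it, write $v(z)=\Phi(e^{\kappa z})$. The equation becomes $v_{zz}-2\rho v_z+f(v)=0$. Put $v=e^{\rho z}y$, and let a dot denote differentiation in $\zeta=-\epsilon z$. Then $\ddot y=Gy$, with $G=a-g(v)\in(0,\gamma^2)$.

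For $y$ near $1$, both $G$ and $a-f'(v)$ are exponentially small as $\zeta\to-\infty$, by (4). So the integral equation $y=1+\int_{-\infty}^\zeta(\zeta-\zeta')Gy\,d\zeta'$ is solved by contraction near $-\infty$. The solution continues to all $\zeta$ because $G$ is bounded.

The ratio $Q=\dot y/y$ satisfies $\dot Q=G-Q^2$, so $0<Q<\gamma$. Hence $R=v_z/v=\rho-\epsilon Q$ lies between $\rho$ and $\kappa$. It follows that $G$ increases in $\zeta$ and tends to $\gamma^2$ exponentially, and so $Q\to\gamma$ exponentially. Also $\dot Q\ge0$, because $y^2\dot Q$ vanishes at $-\infty$ and has derivative $y^2\dot G\ge0$.

The function $ve^{-\kappa z}$ has logarithmic derivative $Q-\gamma$ in $\zeta$. It therefore decreases to a positive limit, which we normalize to $1$ by a translation. Since $ve^{-\rho z}$ is bounded when $\zeta$ is bounded above, the bounds on $\Phi$ in (29) follow.

For $m>2$ we have $\kappa^2h^2\Phi''=v[\dot Q+R(R-\kappa)]\ge0$. For $m<2$, the function $X=\kappa v-v_z\ge0$ satisfies
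$$
X_z-(1-\gamma)X=f(v)-bv\in[0,1],\qquad \kappa^2h^2\Phi''=-bX/\kappa-(f(v)-bv)\le0 .
$$
So $h^2\Phi''$ is $O(e^{(1-\gamma/2)z})$ as $z\to\infty$ and $O(e^z)$ as $z\to-\infty$. This proves (29) and (30).

Now let $\sigma\in\mathcal M(F)$ satisfy (11). Put $H=H^b_\sigma$ and $\bar w=\Phi(H)$. If $\sigma=0$, the estimates (32) and (33) below are trivial with $E=0$. Otherwise (29) gives
$$
\bar w_t-\Delta\bar w-f(\bar w)=H^2\Phi''(H)\big(\kappa^2-|\nabla\log H|^2\big),\qquad\nabla\log H=\langle\xi\rangle .
$$
For $m>2$ the right side is nonnegative, since $|\xi|\le\kappa$ on $F$, and we take $E=0$. For $m<2$ we take
$$
E=4s^2\big[H^2|\Phi''(H)|\,(\kappa^2-|\langle\xi\rangle|^2)_+\big]^\wedge .
$$

By (21), $H(2sk,-s)\le C\exp\big(s(|k|^2-b-\operatorname{dist}(k,F)^2)\big)$. Consequently
$$
\widehat{H^p}\le Cs^{N/2}\begin{cases}\exp\big(-s(|k|-\rho)^2\big),&k\notin F,\\ \exp\big(-s\gamma^2-s|p-1|\,\big||k|^2-\kappa^2\big|\big),&k\in F.\end{cases} \tag{31}
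$$
In particular $H^p\le Ce^{\epsilon sD}$. Together with (30), this gives
$$
E\le Cs^2\widehat{H^p}\le s^C\ \text{ everywhere},\qquad E\le s^Ce^{\lambda sD}\ \text{ for }D\le0. \tag{32}
$$

For $|z|\le\gamma s/2$ we need a sharper bound. When $m<2$, (22) and Jensen's inequality give
$$
(\kappa^2-|\langle\xi\rangle|^2)_+\le2\kappa\langle|\xi|-\xi\cdot\theta\rangle\le\frac Cs\langle Y\rangle\le\frac Cs\langle e^{Y/3}\rangle^p .
$$
Since $\frac23Y\ge\frac12Y_0$, it follows for both ranges of $m$ that
$$
\widehat{H^p}+E/s\le Cs^{N/2}e^{-s(|k|-\rho)^2}I(\theta,s/2)^p\qquad(|z|\le\gamma s/2).
$$
Using (31) and (32) elsewhere, we get
$$
\int(D+2\ell)_+\big(\widehat{H^p}+E/s\big)dk\le Cs^{N/2-1}S(s/2)+\omega .
$$
Condition (11) and the monotonicity of $S$ imply $s^{N/2-1}S(s/2)\to0$. Also $\int(D-\ell)_+\hat H\,dk\le\omega$ by (21). With (29) and (31) we conclude that
$$
\int_0\int(D+2\ell)_+E\,dk\,d\tau<\infty,\quad\int(D-\ell)_+\hat{\bar w}\,dk\to0,\quad e^{-\gamma^2s}\int\hat{\bar w}\,dk\to\sigma(F). \tag{33}
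$$

### 4.4 Existence

Let also $\mu\in\mathcal M(K)$. By truncation, a small dilation and mollification, choose smooth $Z_n^0\ge0$ with compact support in $\{D>0\}$ such that
$$
DZ_n^0\,dk\to\mu\ \text{ weakly},\qquad \sup_n\int e^{T|k|^2}DZ_n^0\,dk<\infty\ \text{ for each }T.
$$
Next choose $\tau_n\to0$ so that $Z_n^0\le1/\tau_n$, and so that $D\ge n\ell(\tau_n)$ on the support of $Z_n^0$. Let $w_n$ solve (2) for $t\ge-1/(4\tau_n)$, with $\hat w_n=\hat H+Z_n^0$ at $\tau=\tau_n$. Then $w_n\ge H$.

Put $Z_n=(\hat w_n-\hat{\bar w})_+$, which is initially at most $Z_n^0$. Take $L=2$ and $L'=2\lambda+1$, so that $B=e^{s^{1/10}}$ on $\partial\Omega$. We claim that for $\tau_n\le\tau\le\tau_0$
$$
Z_n\le B\ \text{ in }\Omega,\qquad Z_n\le s^C\ \text{ for }D\ge-\ell,\qquad\int(D+2\ell)_+Z_n\,dk\le\mu(K)+\delta_n+\delta(\tau). \tag{34}
$$
Here $\tau_0$, $C$ and the function $\delta$ are independent of $n$, while $\delta_n\to0$, and $\delta(\tau)\to0$ as $\tau\to0$.

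Suppose that $Z_n\le2B$ on $\overline\Omega\cap\{|k|\le2\rho\}$ throughout an interval $[\tau_n,\tau^*]$. On this interval $Z_n\le\omega$ on $\{D\le-\ell,\ |k|\le2\rho\}$. Testing (23) with $\Psi^+$ for $l=-2\ell$, and using (33), gives the third bound in (34). In particular $\int_{D>-\ell}Z_n\,dk\le C/\ell$.

For $\tau\le2\tau_n$, the second bound follows from (23), (32) and the maximum principle. For larger $\tau$ it follows from the mean value inequality for (23) on $\{|k'-k|<\sqrt\tau\}\times(\tau/2,\tau)$.

If $\tau_0$ is small, the second bound gives $Z_n\le B$ on $\partial\Omega$. For $m>2$ we have $w_n\le\bar w+Ce^{sD}B\le\omega$ in $\Omega$. Together with (32) this verifies (24), so (25) gives $Z_n\le B$ in $\Omega$. This improves our supposition, and (34) follows by continuity in $\tau^*$.

*Passing to the limit.* Fix $T>0$ and test (23) with $\chi\Theta_T$, where $\chi$ is the cutoff of Section 3.3. By (31), (32) and (34), $\int Z_n\Theta_T\,dk$ is bounded in $n$ at some small fixed time depending on $T$. By (9) and (6), $w_n(0,T)$ is then bounded in $n$. Since $T$ is arbitrary, (7) and interior estimates give a subsequence converging locally uniformly to an entire solution $w\ge H$.

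*Identifying the measures.* The second measure of $w$ dominates $\sigma$. By (34), $\int Z_n\,dk\le C/\ell$, so (33) shows that its total mass is at most $\sigma(F)$. Hence it equals $\sigma$.

Inequality (17) holds for $w_n$ uniformly in $n$. For $m>2$ it is automatic, and for $m<2$ we have $w_n\le\bar w+s^Ce^{-sD}\le\omega$ when $D\ge\ell/2$. So (18) and (19) also hold uniformly.

At $\tau=\tau_n$ the measures $(D-\ell)_+\hat w_n\,dk$ converge weakly to $\mu$. At a fixed $\tau$, (33) and (34) bound the upper limit of their masses by $\mu(K)+o(1)$, where $o(1)$ refers to $\tau\to0$. Therefore (18) gives
$$
\limsup_{n\to\infty}\int_{\tau_n}^\tau J_1[w_n]\,d\tau'=o(1).
$$
By (19), $\int(D-\ell)_+\varphi\,\hat w\,dk=\int\varphi\,d\mu+o(1)$ for every $\varphi\in C_c^\infty$. So the first measure of $w$ is $\mu$, and part (b) is proved.

## 5 Symmetries and patterns

### 5.1 Point and nonlocal symmetries

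The limits (10) clearly commute with orthogonal transformations. By its construction in Section 3.4, $H^b_\sigma$ is translated together with $w$.

For $\mu$, let $w_1(x,t)=w(x+y,t+h)$, $s'=s-h$ and $k'=(2sk+y)/2s'$. On bounded sets we have $k'=k+O(1/s)$ and
$$
\hat w_1(k,1/4s)\,dk=\big(e^{k'\cdot y+(a+|k'|^2)h}+O(1/s)\big)\hat w(k',1/4s')\,dk'.
$$
The two weights $(D-\ell)_+$ differ by $O(1/s)$, and only where $D>\ell/2$. Passing to the limit along a good sequence gives $\mu_1=e^{k\cdot y+(a+|k|^2)h}\mu$. This proves part (d).

The pairs allowed in part (b) form a convex cone. Adding the pairs of two entire solutions therefore defines a *superposition principle* for every $m\ge1$. It is the counterpart of the symmetries $c(x,t)(1-u)^2\partial_u$ found in [6] for $m=2$, and of the superposition in [9].

We may also multiply $\mu$ and $\sigma$ by any two Borel functions bounded above and below by positive constants. This preserves (11). These operations form an infinite dimensional abelian group of nonlocal symmetries, which acts on entire solutions and commutes with translations.

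### 5.2 Travelling waves

Let $e$ be a unit vector and $V\ge0$. By parts (b) and (d), an entire solution has the form $u(x,t)=U(x+Vte)$ exactly when
$$
\operatorname{supp}\mu\subset K\cap\{|k|^2-Ve\cdot k+a=0\},\qquad\operatorname{supp}\sigma\subset F\cap\{|k|^2-Ve\cdot k+b=0\}.
$$
We have $|k|^2+a\ge2\rho|k|$ on $K$ and $|k|^2+b\ge2\rho|k|$ on $F$, with equality only on the boundaries. Three cases result.

1. For $V<2\rho$ both sets are empty, and there is no nonzero wave. The minimal speed is thus $2\sqrt{\max(1,m-1)}$.
2. For $V=2\rho$ the waves are given by $(A_1\delta_{\rho e},A_2\delta_{\kappa e})$ with $A_1,A_2\ge0$. All of them are planar, by part (d).
3. For $V>2\rho$ the two sets are closed spherical caps, each seen from the origin under the half-angle $\arccos(2\rho/V)$. The waves correspond to all pairs of measures on these caps that satisfy (11).

Finite sums of atoms always satisfy (11), since they give $S\le Cs^{-(N-1)/2}$. For $N\ge2$, two symmetrically placed atoms on a cap give the analogue of the V-wave of [5] for every $m\ge1$. The Y-wave, separatrix and oscillating front of [5, 6] have corners along lines where $u=0$, so they are not entire solutions in the present sense.

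As an illustration of case 2, take $m=7/4$, so that $\kappa=3/2$. Substitution shows that the Ablowitz–Zeppetella type front
$$
u=1-(1+e^{x+2t})^{-2},\qquad w=\tfrac43\big[(1+e^{x+2t})^{3/2}-1\big],
$$
solves (1). It is a translate of the profile in Section 4.3, and corresponds to $\mu=0$, $\sigma=\frac43\delta_{3/2}$.

The classification also shows that $m=2$ stays exceptional when nonlocal maps are allowed. *For $m\ge1$, $m\ne2$, no bijection between the entire solutions of (1) and the nonnegative entire solutions of $H_t=\Delta H+H$ commutes with translations.* Indeed, by (5) the nonzero waves of speed $2$ in the direction $e$ form a single translation orbit for the linear equation. For (1) there are no such waves if $m>2$, and infinitely many orbits if $m<2$.

### 5.3 Circularly symmetric structures

Radial entire solutions correspond exactly to pairs that are invariant under orthogonal transformations. By Section 3.5, there is a radial solution whose measure $\sigma$ charges the sphere $|k|=\kappa$ whenever $m>2$. For $m<2$ there is one if and only if $(N-2)\sqrt{2-m}<1$.

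For $m\ge1$, $m\ne2$, these structures therefore always exist in the plane. In dimension $N\ge3$ they exist exactly when $m>2-(N-2)^{-2}$.

## 6 Conclusion

The linear description of the generalized Fisher equation at $m=2$ extends to its entire solutions for every $m\ge1$ and in all dimensions. When $m$ leaves the value $2$, the space of wave vectors splits into a ball and the exterior of a larger ball, and each part evolves under its own heat equation. The condition (11) is the only further restriction, and part (c) of the theorem says exactly when it matters.

The transformation is nonlocal and is defined through limits, so it is consistent with the absence of further point symmetries found in [6]. Together with [9], it accounts for the entire solutions throughout the range $m\ge0$. Negative $m$, and solutions that leave the interval $[0,1)$, are not treated here.
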